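\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\seg}[3]{\langle #1,#2\rangle_{#3}}

\title{Solving the Terminal Value Problem for\\ Brownian Martingales in Busemann Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we study martingales with a prescribed terminal value in metric spaces of nonpositive curvature in the sense of Busemann. Their existence turns out to depend on the dimension of the driving noise. On the filtration of a one-dimensional Brownian motion, every integrable terminal value in every complete separable Busemann space determines a unique martingale. This martingale is the limit of iterated conditional barycenters along arbitrary partitions, whichever contractive barycenter is used. For Lipschitz data, iterated midpoints on the binomial tree approximate its initial value at the rate $\sqrt{\log n/n}$. In dimension two and higher, existence fails. We construct a complete separable Busemann space and a terminal value with three possible outcomes for which there is no martingale, even in an enlarged filtration, and for which the iterated canonical barycenters have no convergent subsequence. Finally, we show that a geodesic triangle in this space bounds no continuous map which pulls convex functions back to subharmonic functions.
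\end{abstract}

\tableofcontents

\section{Introduction}

Let $(N,d)$ be a complete separable Busemann space, that is, a geodesic space in which the distance between two geodesics is a convex function. Let $\mathbb F=(\F_t)_{t\ge0}$ be the filtration of an $m$-dimensional Brownian motion and let $\xi$ be an integrable $\F_1$-measurable random point of $N$. This paper is concerned with finding an adapted $N$-valued process $X$ such that
\begin{equation}\label{problem}
X_1=\xi,\qquad \varphi(X)\ \text{is a submartingale for every convex Lipschitz }\varphi:N\to\R .
\end{equation}
In Euclidean space, the solution is $X_t=\E[\xi|\F_t]$. In a curved space one still has barycenter maps $b$, but they do not have the tower property. The usual approach is to fix a partition $\pi=\{0=t_0<\dots<t_J=1\}$ and to compute backwards
\begin{equation}\label{scheme}
X^\pi_{1}=\xi,\qquad X^\pi_{t_j}=b\big(\Law(X^\pi_{t_{j+1}}|\F_{t_j})\big);\quad j=J-1,\dots,0 .
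\end{equation}
Two basic questions arise. The first is whether \eqref{problem} has exactly one solution. The second is whether \eqref{scheme} converges as the mesh of $\pi$ goes to zero, to a limit which depends neither on the partitions nor on $b$. The second question is of particular interest for Busemann spaces, where no single notion of barycenter is forced by the geometry.

\subsection{Review of literature}

On a manifold, the description of martingales by convex functions is due to \cite{darling82}. It parallels the description of harmonic maps in \cite{ishihara}. The terminal value problem was solved under convexity assumptions by \cite{kendall,picard91,darling95,arnaudon}. These works rely on It\^o calculus in the target. Among singular targets, \cite{picard05} treats trees, and the recent work \cite{acnr} treats simply connected planar domains with boundary by means of their CAT(0) geometry.

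For general metric targets, the theory in discrete time is well developed. Set-valued means were studied by \cite{emery} on manifolds and by \cite{herer} in Busemann spaces. The works \cite{essahib} and \cite{navas} construct a canonical contractive barycenter in Busemann spaces. Discrete-time martingales are studied by \cite{sturm} in CAT(0) spaces and by \cite{hiai} for arbitrary contractive barycenters. The closest work to ours is \cite{christiansen}. It defines continuous-time martingales in a space with a barycenter map as limits of \eqref{scheme} along a sequence of partitions, and it proves their existence under additional hypotheses. To our knowledge, both questions above have remained open for general Busemann spaces, for every $m\ge1$. Neither the variance inequality of CAT(0) spaces nor compactness is available in this class.

On the geometric side, \cite{bks} builds a space out of formal midpoints of finitely many points, in order to exhibit a non-compact convex hull. That space has a conical bicombing, which is a weaker structure than Busemann convexity. Non-compact hulls of finite sets in CAT(0) spaces were found recently by \cite{goodwin} and \cite{lytchak}. These works do not concern martingales.

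\subsection{Main setup and contributions}

The main results of this paper (Theorems \ref{thone} and \ref{thtwo}) give the following answer:
\[
\text{problem \eqref{problem} is solvable for every $N$ and every $\xi$}\quad\Longleftrightarrow\quad m=1 .
\]
If $m=1$, the solution is unique and continuous, and \eqref{scheme} converges to it for every contractive barycenter. If $m\ge2$, both existence and convergence fail for a random variable with three values.

For $m=1$, we observe the Brownian motion at its successive exit times from small intervals. This skeleton goes back to \cite{knight}, and backward recursions along it are used in \cite{los} to solve non-Markovian control problems. Each step has two outcomes, so our recursion only needs midpoints. Moreover, between two exit times the Brownian motion can drive a point along the geodesic which joins the two outcomes. This produces exact continuous-time martingales with a dense set of terminal values. Every other martingale can be compared with them, and the solution of \eqref{problem} is obtained by completion.

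For $m\ge2$, we construct a space $N^*$ in which the finite trees of formal geodesic interpolations between three points are dense. Trees of this kind, with midpoints only, appear in \cite{bks}. A tree moves in one direction at a time, whereas a planar Brownian motion does not. We turn this observation into an estimate of the form
\begin{equation}\label{introbound}
d(X^\pi_0,y)\ge c-|\pi|\,(1+\hgt y)\quad\text{for every tree }y,
\end{equation}
where $c>0$, $|\pi|$ is the mesh and $\hgt y$ is the height of $y$. The estimate holds for every discrete-time martingale with the given terminal value. Since the trees are dense, it excludes a limit.

The test functions behind \eqref{introbound} are iterated convex envelopes, that is, nested optimal stopping values along a tree. They resemble the nested conditional expectations of \cite{hoover}. The pseudometric they define is convex along the formal geodesics, but nothing makes these the only geodesics. To obtain a Busemann space, we prove that every iterated envelope can be computed, to any accuracy and uniformly over all trees, by geodesic interpolation in a Hadamard manifold (Proposition \ref{propA}). The proof realizes the penalization of an obstacle, familiar from reflected backward equations \cite{elkaroui}, as the curvature of a warped product. We then add countably many such manifolds to the metric, in the manner of the strictly convex renorming of \cite{clarkson}.

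The article is arranged as follows. Section \ref{secbasic} fixes the notation and the assumptions. Section \ref{secdiscrete} introduces the two discrete structures, skeleton martingales and trees. Section \ref{secmain} contains the main results and their proofs. Section \ref{secproofs} proves Propositions \ref{propspace} and \ref{proprate}, and Appendix \ref{appA} proves Proposition \ref{propA}.

\section{Martingales in Busemann spaces}\label{secbasic}

\subsection{Notation}

We write $a\wedge b=\min\{a,b\}$ and $a\vee b=\max\{a,b\}$. Filtrations satisfy the usual conditions. A geodesic is a shortest path $\gamma:[0,1]\to N$ with constant speed, and a function on $N$ is convex if it is convex along every geodesic. A random point $Z$ is integrable if $\E\,d(Z,o)<\infty$ for some $o\in N$. A Hadamard manifold is a complete, simply connected, finite-dimensional Riemannian manifold of nonpositive sectional curvature.

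\medskip
\noindent\textbf{Assumption (A1):} The space $N$ is complete and separable, any two points are joined by a geodesic, and $s\mapsto d(\gamma(s),\gamma'(s))$ is convex for all geodesics $\gamma,\gamma'$.

\medskip
Under (A1), the geodesic from $x$ to $y$ is unique, and we denote it by $s\mapsto[x,y]_s$. Hadamard manifolds, complete separable CAT(0) spaces and strictly convex separable Banach spaces satisfy (A1).

\medskip
\noindent\textbf{Assumption (B1):} The barycenter $b$ assigns a point of $N$ to the law of each integrable random point, $b(\delta_x)=x$, and $d\big(b(\Law Z),b(\Law Z')\big)\le\E\,d(Z,Z')$ for all integrable $Z,Z'$.

\subsection{Convex means and martingales}

Throughout this subsection, (A1) is in force.

\begin{definition}
A point $x$ is a \textbf{convex mean} of an integrable random point $Z$ if $\varphi(x)\le\E\varphi(Z)$ for every convex Lipschitz $\varphi$. An adapted integrable process $(X_t)_{t\in I}$, $I\subset[0,\infty]$, is a \textbf{martingale} if $\varphi(X)$ is a submartingale for every such $\varphi$. A \textbf{discrete solution} on a partition $\pi$ of $[0,1]$ is either a martingale indexed by $\pi$ with terminal value $\xi$, or the output of \eqref{scheme} for a barycenter satisfying (B1).
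\end{definition}

No path regularity is required of a martingale.

\begin{remark}\label{remcanonical}
The canonical barycenter of \cite{essahib,navas} satisfies (B1). It is built as follows. The map $b_2$ is the midpoint. The point $b_n(x_1,\dots,x_n)$ is the common limit of the $n$ points under the iteration $x_i\mapsto b_{n-1}\big((x_j)_{j\ne i}\big)$. The barycenter of the uniform law on $x_1,\dots,x_n$ is the limit, as $k\to\infty$, of $b_{nk}$ applied to $k$ copies of the list, and $b$ is extended by continuity. By induction on $n$, the iteration does not increase the average of a convex Lipschitz function over the $n$ points. Hence $b(\Law Z)$ is a convex mean of $Z$, and for this barycenter \eqref{scheme} is a martingale indexed by $\pi$. In particular, discrete-time martingales with a given terminal value always exist.
\end{remark}

\begin{lemma}\label{lemcond}
Let $X$ be a martingale and $s<t$. For almost every $\omega$, the point $X_s(\omega)$ is a convex mean of the regular conditional law of $X_t$ given $\F_s$.
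\end{lemma}

\begin{proof}
The convex $1$-Lipschitz functions vanishing at $o$ form a compact metrizable set for pointwise convergence, and they are dominated by $d(\cdot,o)$. Apply the submartingale inequality to a countable dense subset and use dominated convergence.
\end{proof}

\begin{lemma}\label{lemtest}
Let $Z$ be integrable, let $S$ be a $[0,1]$-valued random variable on the same space and let $\gamma$ be a geodesic. If $x$ is a convex mean of $Z$, or if $x=b(\Law Z)$ with $b$ satisfying (B1), then
\begin{equation}\label{test}
d\big(x,\gamma(\E S)\big)\le\E\,d\big(Z,\gamma(S)\big).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $x$ is a convex mean. Let $c$ be a subgradient at $\E S$ of the convex Lipschitz function $s\mapsto d(x,\gamma(s))$, and set
\[
\varphi(z):=\min_{0\le s\le1}\big\{d(z,\gamma(s))-cs\big\}.
\]
By (A1), $d(z,\gamma(s))$ is jointly convex in $(z,s)$. Hence $\varphi$ is convex, and it is $1$-Lipschitz. Therefore
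\[
d(x,\gamma(\E S))-c\,\E S=\varphi(x)\le\E\varphi(Z)\le\E\,d(Z,\gamma(S))-c\,\E S .
\]
For the second case, let $L$ be the length of $\gamma$ and $z=b(\Law\gamma(S))$. By (B1), $d(z,\gamma(0))\le L\,\E S$ and $d(z,\gamma(1))\le L(1-\E S)$. Uniqueness of geodesics gives $z=\gamma(\E S)$, and \eqref{test} follows from (B1).
\end{proof}

\section{Skeleton martingales and the space of trees}\label{secdiscrete}

\subsection{The exit time skeleton}\label{subskeleton}

In this subsection, $N$ satisfies (A1) and $\mathbb F$ is generated by a one-dimensional Brownian motion $B$. Fix $n\ge1$ and set $T_0:=0$. Given a bounded, strictly positive, $\F_{T_k}$-measurable radius $r_k$, $0\le k<n$, we set
\[
T_{k+1}:=\inf\{t>T_k:\ |B_t-B_{T_k}|=r_k\},\qquad
\eta_{k+1}:=\frac{B_{T_{k+1}}-B_{T_k}}{r_k},\qquad
\theta_{k+1}:=\frac{T_{k+1}-T_k}{r_k^2}.
\]
By the strong Markov property and scaling, $(\eta_{k+1},\theta_{k+1})$ is independent of $\F_{T_k}$. The variable $\eta_{k+1}$ is a fair sign, and $\theta_{k+1}$ has mean $1$ and variance $2/3$. The process
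\[
S^k_t:=\frac12+\frac{B_{t\wedge T_{k+1}}-B_{t\wedge T_k}}{2r_k}
\]
is a real martingale with values in $[0,1]$.

Let $F_n:\{-1,1\}^n\to N$ be any map. For $k=n-1,\dots,0$ and $w\in\{-1,1\}^k$, let $\gamma_w$ be the geodesic from $F_{k+1}(w,-1)$ to $F_{k+1}(w,1)$, and set $F_k(w):=\gamma_w(1/2)$.

\begin{definition}
The \textbf{skeleton martingale} associated with these data is
\[
Y_t:=\gamma_{(\eta_1,\dots,\eta_k)}(S^k_t)\quad\text{for }T_k\le t\le T_{k+1},\qquad
Y_t:=F_n(\eta_1,\dots,\eta_n)\quad\text{for }T_n\le t\le\infty .
\]
\end{definition}

The process $Y$ is bounded and continuous. We denote by $\omega_Y$ its modulus of continuity on $[0,1]$.

\begin{lemma}\label{lemdense}
Every skeleton martingale $Y$ is a martingale on $[0,\infty]$. If $\xi$ is integrable and $\F_1$-measurable, then
\begin{equation}\label{timeone}
\E\,d(Y_1,\xi)\le\E\,d(Y_\infty,\xi),
\end{equation}
and the right-hand side can be made arbitrarily small by the choice of $Y$.
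\end{lemma}

\begin{proof}
Let $\varphi$ be convex and Lipschitz. Then $\varphi(Y_t)-\varphi(Y_0)=\sum_{k<n}\big(\psi_k(S^k_t)-\psi_k(1/2)\big)$, where $\psi_k=\varphi\circ\gamma_{(\eta_1,\dots,\eta_k)}$ is convex and $\F_{T_k}$-measurable. The $k$-th term vanishes up to $T_k$, and it is a submartingale by Jensen's inequality. Thus $Y$ is a martingale. Lemma \ref{lemcond}, applied with $\varphi=d(\cdot,\xi(\omega))$, gives \eqref{timeone}.

By separability, $\xi$ can be approximated in $L^1$ by variables $\Phi(B_{s_1},\dots,B_{s_l})$, where $0<s_1<\dots<s_l\le1$ and $\Phi$ is finitely valued and locally constant outside finitely many hyperplanes. Take $r_k=n^{-1/2}$. Then $T_{\lfloor ns\rfloor}\to s$ in $L^2$, so that
\[
n^{-1/2}(\eta_1+\dots+\eta_{\lfloor ns\rfloor})=B_{T_{\lfloor ns\rfloor}}\to B_s\quad\text{in probability}.
\]
Substituting these sums into $\Phi$ defines maps $F_n$ such that $Y_\infty\to\Phi(B_{s_1},\dots,B_{s_l})$ in $L^1$.
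\end{proof}

\begin{lemma}\label{lemcompare}
Let $Y$ be a skeleton martingale with $n$ steps, and let $t_0<\dots<t_J$ be points of $[0,1]$ with mesh $\delta$. Let $(Z_{t_j})_{0\le j\le J}$ be a martingale, or an integrable sequence obeying the recursion in \eqref{scheme} with $b$ satisfying (B1). Then
\[
d(Z_{t_j},Y_{t_j})\le\E\big[d(Z_{t_J},Y_{t_J})+n\,\omega_Y(\delta)\,\big|\,\F_{t_j}\big];\quad 0\le j\le J .
\]
\end{lemma}

\begin{proof}
Let $\sigma_j$ be the first of $T_1,\dots,T_n$ which is larger than $t_j$, with $\sigma_j=\infty$ if there is none. On the event $\{T_k\le t_j<T_{k+1}\}\in\F_{t_j}$ we have
\[
Y_{t_j}=\gamma(S^k_{t_j}),\qquad Y_{t_{j+1}\wedge\sigma_j}=\gamma(S^k_{t_{j+1}}),
\]
for an $\F_{t_j}$-measurable geodesic $\gamma$. On $\{T_n\le t_j\}$ the same holds with a constant geodesic. Lemmas \ref{lemcond} and \ref{lemtest}, applied to the conditional law of $(Z_{t_{j+1}},S^k_{t_{j+1}})$, give
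\[
d(Z_{t_j},Y_{t_j})\le\E\big[d(Z_{t_{j+1}},Y_{t_{j+1}})+d(Y_{t_{j+1}},Y_{t_{j+1}\wedge\sigma_j})\,\big|\,\F_{t_j}\big].
\]
The last distance is at most $\omega_Y(\delta)$. It vanishes unless $(t_j,t_{j+1})$ contains one of $T_1,\dots,T_n$, which happens for at most $n$ indices $j$. Iterating the inequality proves the lemma.
\end{proof}

\subsection{Trees and convex envelopes}

Let $A=\{a_1,a_2,a_3\}$ be the set of vertices of a closed equilateral triangle $\Delta\subset\R^2$ with side $1$ and center $0$. The set $\T$ of \emph{trees} is defined inductively. The elements of $A$ are trees of height $0$, called leaves. If $x,y\in\T$ and $0<s<1$, the formal symbol $\seg xys$ is a tree of height $1+(\hgt x\vee\hgt y)$. We also set $\seg xy0:=x$ and $\seg xy1:=y$, and we call $s\mapsto\seg xys$ a \emph{segment}. Each tree which is not a leaf is an interior point of exactly one segment. To each tree $z$ we attach a set $K_z\subset\T$ by
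\[
K_a:=\{a\}\quad(a\in A),\qquad K_{\seg xys}:=\{\seg xyr:\ 0<r<1\}\cup K_x\cup K_y\quad(0<s<1).
\]

If $M$ is a Hadamard manifold, every map $e:A\to M$ extends to $\T$ by $e(\seg xys):=[e(x),e(y)]_s$. We call such an extension an \emph{evaluation}. Its range is bounded, because balls in $M$ are convex. The evaluation which extends the inclusion $A\subset\R^2$ is denoted by $\beta:\T\to\Delta$.

\begin{definition}
A pseudometric $\rho$ on $\T$ is \textbf{convex} if, for all trees $x,y,x',y'$ and all $r_0,r_1,s\in[0,1]$,
\begin{align}
&\rho\big(\seg xys,\seg{x'}{y'}s\big)\le(1-s)\rho(x,x')+s\rho(y,y'),\label{P1}\\
&\rho\big(\seg{\seg xy{r_0}}{\seg xy{r_1}}s,\ \seg xy{(1-s)r_0+sr_1}\big)=0 .\label{P2}
\end{align}
\end{definition}

For instance, $d_M(e(x),e(y))$ is convex for every evaluation $e$.

\begin{lemma}\label{lempseudo}
Let $\rho$ be convex. Then $\rho(\seg xyr,\seg xys)=|r-s|\rho(x,y)$, and $s\mapsto\rho(\seg xys,\seg{x'}{y'}s)$ is convex. Moreover, $\rho$ is bounded by its maximum on $A\times A$, each $K_z$ is $\rho$-compact, and $(\T,\rho)$ is separable.
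\end{lemma}

\begin{proof}
By \eqref{P2}, $\rho(\seg zzs,z)=0$. Hence \eqref{P1} gives $\rho(\seg xys,z)\le(1-s)\rho(x,z)+s\rho(y,z)$, and the bound on $\rho$ follows by induction on the heights. Taking $z=x$ and $z=y$ and using the triangle inequality, we get
\[
\rho(x,\seg xys)=s\rho(x,y),\qquad\rho(\seg xys,y)=(1-s)\rho(x,y).
\]
For $r<s$, apply these identities to $\seg x{\seg xys}{r/s}$, which is at distance zero from $\seg xyr$. This proves the first assertion. The second one follows from \eqref{P1} and \eqref{P2}. Finally, $K_z$ is a finite union of segments and leaves, and the trees with rational parameters are dense.
\end{proof}

Let $g:\T\to\R$ be bounded. Its \emph{convex envelope} $\check g$ is defined by induction on the height. We set $\check g:=g$ on $A$. Along a segment, $s\mapsto\check g(\seg xys)$ is the largest convex function on $[0,1]$ below
\[
g_{x,y}(s):=g(\seg xys)\quad(0<s<1),\qquad g_{x,y}(0):=\check g(x),\qquad g_{x,y}(1):=\check g(y).
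\]
This is consistent, since the largest convex minorant of a bounded function on $[0,1]$ agrees with it at $0$ and $1$. By induction, $\check g$ is the largest function below $g$ which is convex along all segments. Moreover, $\check g(z)$ depends only on the restriction of $g$ to $K_z$. This dependence is monotone and $1$-Lipschitz for the supremum norm.

\begin{lemma}\label{lemenvelope}
If $\rho$ is convex and $g$ is $1$-Lipschitz for $\rho$, then $\rho'(x,y):=\rho(x,y)\vee|\check g(x)-\check g(y)|$ is a convex pseudometric, and $\rho'=\rho$ on $A\times A$.
\end{lemma}

\begin{proof}
The last assertion holds because $\check g=g$ on $A$. For every $s\in[0,1]$,
\[
|g_{x,y}(s)-g_{x',y'}(s)|\le(1-s)\rho'(x,x')+s\rho'(y,y').
\]
Indeed, this follows from \eqref{P1} if $0<s<1$, and from the definition of $\rho'$ at the endpoints. The right-hand side is affine in $s$, so the same bound holds for the largest convex minorants. This proves \eqref{P1} for $\rho'$.

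To prove \eqref{P2}, set $u=\seg xy{r_0}$, $v=\seg xy{r_1}$ and $r(s)=(1-s)r_0+sr_1$. Let $\phi(r)=\check g(\seg xyr)$ and $\psi(s)=\check g(\seg uvs)$. We must show that $\psi=\phi\circ r$. We have $g(\seg uvs)=g(\seg xy{r(s)})$ by \eqref{P2} for $\rho$. Hence $\phi\circ r$ is a convex minorant of $g_{u,v}$, so $\psi\ge\phi\circ r$, with equality at $0$ and $1$. If $r_0=r_1$, convexity of $\psi$ gives the opposite inequality. Otherwise, let $\bar\phi$ be equal to $\psi\circ r^{-1}$ between $r_0$ and $r_1$, and to $\phi$ elsewhere. We have replaced $\phi$ on an interval by a larger convex function with the same endpoint values, so $\bar\phi$ is convex. It is a minorant of $g_{x,y}$. Therefore $\bar\phi\le\phi$, which concludes the proof.
\end{proof}

\subsection{The Busemann space generated by the trees}

Let $\mathcal A$ be the set of uniform limits on $\T$ of functions $h\circ e$, where $e$ is an evaluation in some Hadamard manifold $M$ and $h:M\to\R$ is continuous. These functions are bounded. Since products of Hadamard manifolds are Hadamard manifolds, $\mathcal A$ is a vector lattice which contains the constants. The following result is proved in Appendix \ref{appA}.

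\begin{proposition}\label{propA}
If $g\in\mathcal A$, then $\check g\in\mathcal A$.
\end{proposition}

The next proposition lists everything we use about the target space of the counterexample. It is proved in Section \ref{secproofs}. When a tree is the argument of a function on $N^*$, it stands for its image in $N^*$.

\begin{proposition}\label{propspace}
There exist a space $(N^*,d)$ satisfying (A1), a map $\T\to N^*$ and a pseudometric $\rho\le d$ on $N^*$ with the following properties.
\begin{itemize}
\item[(a)] The image of $\T$ is dense, and segments are mapped to geodesics.
\item[(b)] The map $\beta$ extends to a map $\beta:N^*\to\Delta$ which is affine along geodesics and satisfies $|\beta(x)-\beta(y)|\le\rho(x,y)$.
\item[(c)] For every $y\in\T$ and every affine $\ell:\R^2\to\R$, there is a convex function $\varphi$ on $N^*$, $1$-Lipschitz for $\rho$, such that
\[
\varphi(y)\ge\ell(\beta(y)),\qquad\varphi(z)\le\sup_{y'\in K_y}\big\{\ell(\beta(y'))-\rho(z,y')\big\}\quad\text{for all }z\in N^*.
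\]
\end{itemize}
\end{proposition}

\section{Main Results}\label{secmain}

We first treat one-dimensional noise, where the problem is well posed in every Busemann space. We then show that planar noise is already too rich for the space $N^*$.

\subsection{One-dimensional Brownian motion}

\begin{theorem}\label{thone}
Let $N$ satisfy (A1), let $\mathbb F$ be generated by a one-dimensional Brownian motion, and let $\xi$ be an integrable $\F_1$-measurable random point of $N$.
\begin{itemize}
\item[(i)] There exists a continuous martingale $(X_t)_{0\le t\le1}$ with $X_1=\xi$.
\item[(ii)] For every martingale $(Z_t)_{0\le t\le1}$, the process $d(Z,X)$ is a submartingale. In particular, the solution of \eqref{problem} is unique up to modification.
\item[(iii)] For every sequence of partitions $\pi$ with $|\pi|\to0$ and every choice of discrete solutions $X^\pi$,
\[
\max_{t\in\pi}\E\,d(X^\pi_t,X_t)\to0\qquad\text{and}\qquad\max_{t\in\pi}d(X^\pi_t,X_t)\to0\ \text{ in probability}.
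\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $Z$ be a martingale on $[0,1]$ and let $Y$ be a skeleton martingale. Apply Lemma \ref{lemcompare} to partitions of $[s,t]$ whose mesh goes to zero. Since $Y$ is bounded and continuous, we obtain
\begin{equation}\label{sub}
d(Z_s,Y_s)\le\E[d(Z_t,Y_t)|\F_s];\quad0\le s\le t\le1 .
\end{equation}
By Lemma \ref{lemdense}, there are skeleton martingales $Y^i$ with $\E\,d(Y^i_1,\xi)\le4^{-i}$. By \eqref{sub}, each $d(Y^i,Y^j)$ is a continuous submartingale. Doob's inequality and the Borel--Cantelli lemma show that $Y^i$ converges uniformly on $[0,1]$, almost surely, to a continuous adapted process $X$ with $X_1=\xi$. By Fatou's lemma, $\E\,d(Y^i_t,X_t)\le4^{-i}$ for all $t$. Hence the martingale property of $Y^i$ and the inequality \eqref{sub} pass to the limit. This proves (i) and (ii).

Let $X^\pi$ be a discrete solution, and let $Y$ be a skeleton martingale with $n$ steps. Lemma \ref{lemcompare} and \eqref{sub} give
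\[
d(X^\pi_t,X_t)\le\E\big[2\,d(\xi,Y_1)+n\,\omega_Y(|\pi|)\,\big|\,\F_t\big];\quad t\in\pi .
\]
The expectation of the right-hand side tends to $2\,\E\,d(\xi,Y_1)$ as $|\pi|\to0$, and this limit is arbitrarily small by Lemma \ref{lemdense}. Together with Doob's inequality, this proves (iii).
\end{proof}

When $\xi=f(B_1)$, the point $X_0$ can be computed with midpoints only. Set
\[
x_{n,j}:=f\Big(\frac{2j-n}{\sqrt n}\Big)\quad(0\le j\le n),\qquad x_{k,j}:=[x_{k+1,j},x_{k+1,j+1}]_{1/2}\quad(0\le j\le k<n),
\]
and let $U_n:=x_{0,0}$. The following estimate is proved in Section \ref{secproofs}.

\begin{proposition}\label{proprate}
There is an absolute constant $C$ such that, for every $N$ satisfying (A1) and every $L$-Lipschitz map $f:\R\to N$, the martingale $X$ with terminal value $f(B_1)$ satisfies
\[
d(U_n,X_0)\le CL\sqrt{\frac{\log n}{n}};\quad n\ge2 .
\]
\end{proposition}

\begin{remark}
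The exponent $1/2$ is optimal even for $N=\R$. Indeed, if $f$ is the distance to the lattice $(2\mathbb Z-n)/\sqrt n$, then $U_n=0$, while $\E f(B_1)$ is of order $n^{-1/2}$. We do not know whether the logarithm is needed.
\end{remark}

\subsection{Brownian motion of dimension two and higher}

In this subsection, $\mathbb F$ is any filtration and $W$ is a planar $\mathbb F$-Brownian motion started at $0$. This covers the filtration of an $m$-dimensional Brownian motion for every $m\ge2$. Let $\tau_\Delta$ be the hitting time of $\partial\Delta$, and set $\tau:=\tau_\Delta\wedge\frac12$. Let $p_1,p_2,p_3$ be the barycentric coordinates of $W_\tau$ in $\Delta$, and let $U$ be a function of $W_1-W_{1/2}$ which is uniformly distributed on $[0,1]$. We define a random point of $N^*$ by
\[
\xi^*:=a_1\ \text{ if }U\le p_1,\qquad\xi^*:=a_2\ \text{ if }p_1<U\le p_1+p_2,\qquad\xi^*:=a_3\ \text{ otherwise}.
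\]
Then
\begin{equation}\label{shadow}
\E[\beta(\xi^*)|\F_t]=W_{t\wedge\tau};\quad0\le t\le\tfrac12 .
\end{equation}

\begin{theorem}\label{thtwo}
The complete separable Busemann space $N^*$ has the following properties.
\begin{itemize}
\item[(i)] There is no martingale $(X_t)_{0\le t\le1}$ in $N^*$ with $X_1=\xi^*$.
\item[(ii)] Take a sequence of partitions $\pi$ with $|\pi|\to0$, and martingales $X^\pi$ indexed by $\pi$ with $X^\pi_1=\xi^*$. Almost surely, the sequence $X^\pi_0$ has no convergent subsequence. This applies in particular to \eqref{scheme} with the canonical barycenter.
\item[(iii)] There is no continuous map $u:\Delta\to N^*$ such that $u((1-s)a_i+sa_j)=[a_i,a_j]_s$ on the sides of $\Delta$ and $\varphi\circ u$ is subharmonic in the interior for every convex Lipschitz $\varphi$.
\end{itemize}
\end{theorem}

The proof propagates a lower bound on the distance to all trees backwards in time. For $\delta>0$, we introduce the closed set
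\[
\mathcal S_\delta:=\big\{(z,\alpha)\in N^*\times\R:\ \rho(z,y)\ge|\beta(z)-\beta(y)|^2+\alpha-\delta\hgt y\ \text{ for all }y\in\T\big\}.
\]
Since $\Delta$ has diameter $1$, Proposition \ref{propspace}(b) gives $(z,0)\in\mathcal S_\delta$ for every $z$.

\begin{lemma}\label{lemstep}
Let $(Z,\alpha)$ be an integrable random element of $\mathcal S_\delta$, and let $x$ be a convex mean of $Z$. Set
\[
D:=\beta(Z)-\beta(x),\qquad\Gamma:=\inf_{|v|=1}\E\big[(v\cdot D)^2\wedge\delta\big].
\]
Then $(x,\E\alpha+\Gamma)\in\mathcal S_\delta$.
\end{lemma}

\begin{proof}
The coordinates of $\beta$ and their negatives are convex and Lipschitz, so $\E D=0$. Fix $y\in\T$, and set $n:=\hgt y$ and $p:=\beta(x)-\beta(y)$. If $n\ge1$, write $y=\seg{y_0}{y_1}s$ with $0<s<1$, and choose a unit vector $v$ orthogonal to $\beta(y_1)-\beta(y_0)$. If $n=0$, let $v$ be any unit vector.

Take $y'\in K_y$ and set $q:=\beta(y')-\beta(y)$. Either $\hgt y'=n$, and then $v\cdot q=0$, or $\hgt y'\le n-1$. In both cases,
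\begin{equation}\label{rankone}
|D-q|^2-\delta\hgt y'\ge\big((v\cdot D)^2\wedge\delta\big)-\delta n .
\end{equation}
Let $\ell(w):=-2p\cdot(w-\beta(y))$. Since $(Z,\alpha)\in\mathcal S_\delta$ and $\beta(Z)-\beta(y')=p+D-q$, we have
\begin{align*}
\ell(\beta(y'))-\rho(Z,y')&\le-2p\cdot q-|p+D-q|^2-\alpha+\delta\hgt y'\\
&=-|p|^2-2p\cdot D-\alpha-\big(|D-q|^2-\delta\hgt y'\big)\\
&\le-|p|^2-2p\cdot D-\alpha-\big((v\cdot D)^2\wedge\delta\big)+\delta n,
\end{align*}
where we used \eqref{rankone}. The last expression does not depend on $y'$. It therefore bounds $\varphi(Z)$, where $\varphi$ is the function given by Proposition \ref{propspace}(c). Since $\varphi(y)\ge\ell(\beta(y))=0$, we get
\[
0\le\rho(x,y)+\varphi(x)\le\rho(x,y)+\E\varphi(Z)\le\rho(x,y)-|p|^2-\E\alpha-\Gamma+\delta n .
\]
This is the required inequality for $y$.
\end{proof}

We set $\kappa:=\E[G^2\wedge1]$, where $G$ is a standard Gaussian variable.

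\begin{lemma}\label{lemfar}
Let $X$ be a martingale in $N^*$ indexed by a partition $\pi$ of $[0,1]$. Assume that $\beta(X_t)=W_t$ on $\{t<\tau\}$ for every $t\in\pi$. Then, almost surely,
\[
d(X_0,y)\ge\kappa\,\E\tau-|\pi|\,(1+\hgt y)\quad\text{for all }y\in\T .
\]
\end{lemma}

\begin{proof}
Let $\delta:=|\pi|$ and $D_j:=\beta(X_{t_{j+1}})-\beta(X_{t_j})$. Define
\[
\Gamma_j:=\inf_v\E\big[(v\cdot D_j)^2\wedge\delta\,\big|\,\F_{t_j}\big],\qquad\alpha_j:=\E\Big[\sum_{i=j}^{J-1}\Gamma_i\,\Big|\,\F_{t_j}\Big],
\]
where $v$ runs over a countable dense set of unit vectors. We have $(X_1,\alpha_J)=(X_1,0)\in\mathcal S_\delta$. Suppose that $(X_{t_{j+1}},\alpha_{j+1})\in\mathcal S_\delta$ almost surely. By Lemma \ref{lemcond}, we may apply Lemma \ref{lemstep} to the regular conditional law of this pair given $\F_{t_j}$. We obtain $(X_{t_j},\alpha_j)\in\mathcal S_\delta$ almost surely. By backward induction,
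\[
d(X_0,y)\ge\rho(X_0,y)\ge\alpha_0-\delta\hgt y\quad\text{for all }y\in\T .
\]
It remains to bound $\alpha_0$. On $\{\tau>t_{j+1}\}$ we have $D_j=W_{t_{j+1}}-W_{t_j}$. Since $t_{j+1}-t_j\le\delta$, it follows that
\[
\Gamma_j\ge\kappa\,(t_{j+1}-t_j)\mathbf 1_{\{\tau>t_j\}}-\delta\,\mathbb P\big(t_j<\tau\le t_{j+1}\,\big|\,\F_{t_j}\big).
\]
We sum over $j$ and use that $\tau$ is independent of $\F_0$. This gives $\alpha_0\ge\kappa\,\E\tau-\delta$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thtwo}:}
If $X$ is a martingale in $N^*$, then $\beta(X)$ is an ordinary martingale in $\R^2$. By \eqref{shadow}, every martingale $X^\pi$ with terminal value $\xi^*$ satisfies the hypothesis of Lemma \ref{lemfar}. Hence, almost surely,
\[
\liminf_{|\pi|\to0}d(X^\pi_0,y)\ge\kappa\,\E\tau>0\quad\text{for all }y\in\T .
\]
A limit point of $X^\pi_0$ would be at distance at least $\kappa\,\E\tau$ from the dense set of trees, which is impossible. This proves the first part of (ii), and Remark \ref{remcanonical} gives the second. Assertion (i) follows by restricting a martingale on $[0,1]$ to finer and finer partitions.

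Suppose that $u$ is as in (iii). Then $\beta\circ u$ is harmonic and equal to the identity on $\partial\Delta$, so it is the identity on $\Delta$. The process $X_t=u(W_{t\wedge\tau_\Delta})$ is a martingale in $N^*$, and $\beta(X_t)=W_t$ for $t<\tau$. Lemma \ref{lemfar} with $|\pi|\to0$ again puts $X_0$ at a positive distance from a dense set. This contradiction proves (iii). \qed

\begin{remark}
In a complete CAT(0) space, the energy minimizing map with the boundary values in (iii) exists \cite{ks}, and it pulls convex Lipschitz functions back to subharmonic functions \cite{chen}. Theorem \ref{thtwo}(iii) shows that Busemann convexity alone does not support a theory of harmonic maps with this property. By (ii), the bounded space $N^*$ is not compact. Our results do not decide whether, for $m\ge2$, the scheme \eqref{scheme} converges in every compact or every uniformly convex Busemann space.
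\end{remark}

\section{Proof of Propositions \ref{propspace} and \ref{proprate}}\label{secproofs}

\subsection{Proof of Proposition \ref{propspace}}

Let $\mathcal R$ be the family of convex pseudometrics on $\T$ which are at most $1$ on $A\times A$ and have the form $\sup_{g\in\mathcal H}|g(x)-g(y)|$ for some $\mathcal H\subset\mathcal A$. It contains $|\beta(x)-\beta(y)|$. By Lemma \ref{lempseudo}, all its members are bounded by $1$. The pointwise supremum $\rho$ of $\mathcal R$ again belongs to $\mathcal R$. Let $\mathcal G$ be the set of functions in $\mathcal A$ which are $1$-Lipschitz for $\rho$. Then
\begin{equation}\label{dual}
\rho(x,y)=\sup_{g\in\mathcal G}|g(x)-g(y)| .
\end{equation}

\begin{lemma}\label{lemlip}
If $g:\T\to\R$ is $1$-Lipschitz for $\rho$, then so is $\check g$.
\end{lemma}

\begin{proof}
Suppose first that $g\in\mathcal G$. By Lemma \ref{lemenvelope} and Proposition \ref{propA}, the pseudometric $\rho(x,y)\vee|\check g(x)-\check g(y)|$ belongs to $\mathcal R$. It is therefore bounded by $\rho$, which is the claim.

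For a general $g$, fix $x,y\in\T$. The set $\mathcal G$ is a lattice, and it is stable under $g'\mapsto\lambda g'+c$ for $|\lambda|\le1$ and $c\in\R$. By \eqref{dual}, $g$ can be approximated by elements of $\mathcal G$ at any two points. The lattice version of the Stone--Weierstrass theorem gives $g_i\in\mathcal G$ converging to $g$ uniformly on the compact set $K_x\cup K_y$. Then $\check g_i\to\check g$ at $x$ and at $y$, so $|\check g(x)-\check g(y)|\le\rho(x,y)$.
\end{proof}

Since $(\T,\rho)$ is separable, \eqref{dual} holds with a countable subset $\mathcal G_0$ in place of $\mathcal G$. Choose evaluations $e_j:\T\to M_j$, $j\ge1$, such that each $g\in\mathcal G_0$ is a uniform limit of functions $h\circ e_j$, with varying $j$ and continuous $h$. Set $\rho_0:=\rho$. For $j\ge1$, set $\rho_j(x,y):=c_j\,d_{M_j}(e_j(x),e_j(y))$, with $c_j>0$ so small that $\rho_j\le2^{-j}$. Define
\begin{equation}\label{metric}
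d(x,y):=\Big(\sum_{j\ge0}\rho_j(x,y)^2\Big)^{1/2}.
\end{equation}
By Minkowski's inequality, $d$ is a convex pseudometric. Let $N^*$ be the completion of the associated metric space. It is separable by Lemma \ref{lempseudo}.

The operations $\seg\cdot\cdot s$ extend continuously to $N^*$ by \eqref{P1}. The maps $\beta$ and $e_j$, the pseudometrics $\rho_j$ and the functions in $\mathcal G_0$ are Lipschitz for $d$, so they extend as well. The formula \eqref{metric}, the formula \eqref{dual} with $\mathcal G_0$, and the identities $e_j(\seg xys)=[e_j(x),e_j(y)]_s$ remain valid on $N^*$. By Lemma \ref{lempseudo} and continuity, the curves $s\mapsto\seg xys$ are geodesics of $N^*$, and the distance between two of them is convex. To obtain (A1), it remains to exclude other geodesics.

\begin{lemma}\label{lemunique}
If $x,y,w\in N^*$ satisfy $d(x,w)=s\,d(x,y)$ and $d(w,y)=(1-s)d(x,y)$, then $w=\seg xys$.
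\end{lemma}

\begin{proof}
We first check that the maps $e_j$ separate the points of $N^*$. Suppose that $e_j(z)=e_j(z')$ for all $j\ge1$. A bound $|g-h\circ e_j|\le\varepsilon$ on $\T$ extends to $N^*$ by continuity. Hence $g(z)=g(z')$ for all $g\in\mathcal G_0$. Thus $\rho(z,z')=0$, and $d(z,z')=0$ by \eqref{metric}.

Now consider the vectors $P=(\rho_j(x,w))_j$, $Q=(\rho_j(w,y))_j$ and $R=(\rho_j(x,y))_j$ in $\ell^2$. We have $0\le R\le P+Q$ coordinatewise, $\|P\|=s\|R\|$ and $\|Q\|=(1-s)\|R\|$. Strict convexity of $\ell^2$ forces $P=sR$ and $Q=(1-s)R$. Geodesics in $M_j$ are unique, so
\[
e_j(w)=[e_j(x),e_j(y)]_s=e_j(\seg xys)\quad\text{for all }j\ge1 .
\]
Therefore $w=\seg xys$.
\end{proof}

We have proved (A1), (a) and (b). For (c), set
\[
g(z):=\sup_{y'\in K_y}\big\{\ell(\beta(y'))-\rho(z,y')\big\};\quad z\in N^*.
\]
This function is $1$-Lipschitz for $\rho$. By Lemma \ref{lemlip}, the envelope of its restriction to $\T$ extends to a function $\varphi$ on $N^*$ which is $1$-Lipschitz for $\rho$. By density, $\varphi$ is convex and $\varphi\le g$. Finally, $g\ge\ell\circ\beta$ on $K_y$, and $\ell\circ\beta$ is its own envelope. Hence $\varphi(y)\ge\ell(\beta(y))$. \qed

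\subsection{Proof of Proposition \ref{proprate}}

We use the notation of Section \ref{subskeleton}, with $F_n(w):=f\big(n^{-1/2}(w_1+\dots+w_n)\big)$. For any choice of radii, the skeleton martingale satisfies $Y_0=U_n$. Set $V_n:=n^{-1/2}(\eta_1+\dots+\eta_n)$. By \eqref{sub} and \eqref{timeone},
\begin{equation}\label{ratebound}
d(U_n,X_0)\le L\,\E|V_n-B_1|\le L\big(\E|V_n-B_{T_n}|^2\big)^{1/2}+L\big(\E|T_n-1|\big)^{1/2}.
\end{equation}
Constant radii would only give the rate $n^{-1/4}$. We choose them instead so as to steer $T_n$ towards $1$. Define recursively
\[
c_k:=\frac{nT_k-k}{n-k},\qquad\nu:=\min\{k:\ |c_k|>\tfrac12\}\wedge(n-1),\qquad r_k^2:=\frac{1-c_k\mathbf 1_{\{k<\nu\}}}{n};\quad0\le k<n .
\]
For $k<\nu$, a direct computation gives
\[
c_{k+1}=c_k+\frac{(1-c_k)(\theta_{k+1}-1)}{n-k-1}.
\]
Hence $c_{k\wedge\nu}$ is a martingale started at $0$, and
\[
\E\,c_{k\wedge\nu}^2\le\frac32\sum_{i\ge n-k}i^{-2}\le\frac{3}{n-k}.
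\]
The sum $\Sigma:=\sum_{k<n}c^2_{k\wedge\nu}$ therefore satisfies $\E\Sigma\le3(1+\log n)$.

Since $|\sqrt{1-c}-1|\le|c|$ for $|c|\le\frac12$, orthogonality gives
\[
\E|V_n-B_{T_n}|^2=\sum_{k<n}\E\big(r_k-n^{-1/2}\big)^2\le\frac{\E\Sigma}{n}.
\]
Next, $(n-\nu)c_\nu^2\le\Sigma$, and $c_\nu^2>\frac14$ unless $\nu=n-1$. Thus $n-\nu\le1+4\Sigma$ and $(n-\nu)|c_\nu|\le1+5\Sigma$. Finally,
\[
n(T_n-1)=(n-\nu)c_\nu+\sum_{k=\nu}^{n-1}(\theta_{k+1}-1),
\]
and the last sum has $L^1$ norm at most $2\,\E(n-\nu)$. We conclude that $n\,\E|T_n-1|\le3+13\,\E\Sigma$. Inserting both estimates into \eqref{ratebound} completes the proof. \qed

\appendix
\section{Convex envelopes and warped products: proof of Proposition \ref{propA}}\label{appA}

We use two classical facts. Let $(H,\mathsf g_H)$ and $(M,\mathsf g_M)$ be Hadamard manifolds, and let $f$ be a smooth, strictly positive, convex function on $H$. Then $H\times M$, with the metric $\mathsf g_H+f^2\mathsf g_M$, is a Hadamard manifold \cite[Section 7]{bishop}. Its geodesics $(\zeta,q)$ satisfy
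\begin{equation}\label{warped}
\nabla_s\dot\zeta=f\,|\dot q|^2\operatorname{grad}f,\qquad\nabla_s\dot q=-2\,\frac{(f\circ\zeta)'}{f}\,\dot q,
\end{equation}
where $|\dot q|$ is the norm for $\mathsf g_M$; see \cite[Chapter 7, Proposition 38]{oneill}. We also need a maximum principle on trees.

\begin{lemma}\label{lemmax}
Let $\Psi:\T\to\R$ satisfy $\Psi\le c$ on $A$. Suppose that, along every segment, $\Psi$ is upper semicontinuous on $[0,1]$, continuous on $(0,1)$, and convex on each open interval where $\Psi>c$. Then $\Psi\le c$ on $\T$.
\end{lemma}

\begin{proof}
By induction on the height, we may assume that $\Psi\le c$ at the endpoints of a segment. If the maximum along this segment exceeds $c$, its rightmost maximizer is an interior point. Near that point $\Psi$ is convex, hence constant, which is a contradiction.
\end{proof}

Taking envelopes does not increase uniform distances, and evaluations have relatively compact range. It is therefore enough to treat $g=h\circ e$, where $e:\T\to M$ is an evaluation and $h$ is smooth with compact support. Let $C_0\ge1$ bound the gradient and the Hessian of $h$. Fix $\delta>0$ and $o\in M$. Let $P$ be a smooth convex function on $\R$ with $P=0$ on $(-\infty,0]$ and $P'=C_0$ on $[\delta,\infty)$. Define
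\[
\Phi(p,\sigma):=P\big(\sigma-h(p)\big)+C_0^2\,d_M(o,p)^2;\quad(p,\sigma)\in M\times\R .
\]
The Hessian of $d_M(o,\cdot)^2$ is at least $2\mathsf g_M$, and $0\le P'\le C_0$. Hence
\[
\nabla^2\Phi=P''\,(d\sigma-dh)^2-P'\,\nabla^2h+C_0^2\,\nabla^2d_M(o,\cdot)^2\ge0 .
\]
For $0<\varepsilon\le1$, set $f:=1+\varepsilon^2\Phi$. Let $M_\varepsilon$ be the manifold $M\times\R\times M$ with coordinates $(p,\sigma,q)$ and metric
\[
\mathsf g_M(dp)+\varepsilon^2d\sigma^2+f(p,\sigma)^2\,\mathsf g_M(dq).
\]
It is a Hadamard manifold. Let $e_\varepsilon:\T\to M_\varepsilon$ be the evaluation with $e_\varepsilon(a)=\big(e(a),g(a),e(a)\big)$ for $a\in A$. We regard its components $p,\sigma,q$ as functions on $\T$. We shall prove that
\begin{equation}\label{goal}
\sup_\T|\sigma-\check g|\le\delta+C\varepsilon .
\end{equation}
Here and below, $C$ denotes a constant which may depend on $M,e,h,\delta$, but not on $\varepsilon$ or on the tree. Since $\sigma$ is a continuous function of $e_\varepsilon$, the estimate \eqref{goal} implies that $\check g\in\mathcal A$.

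\medskip
\noindent\emph{Step 1: the equations along a segment.} The distances in $M_\varepsilon$ between the three leaves are bounded uniformly in $\varepsilon$. Balls are convex, so the function
\[
\Theta:=d_{M_\varepsilon}\big(e_\varepsilon(\cdot),e_\varepsilon(a_1)\big)^2
\]
satisfies $0\le\Theta\le C$ on $\T$. It follows that $p$ stays in a fixed compact set and that $\varepsilon|\sigma|\le C$. Hence $1\le f\le C$ and $|\nabla_p\Phi|\le C$ on $e_\varepsilon(\T)$.

Along a segment, $e_\varepsilon$ is a geodesic of some speed $L$. Thus $|\dot p|$, $\varepsilon|\dot\sigma|$ and $|\dot q|$ are at most $L$, and
\begin{equation}\label{theta}
\ddot\Theta\ge2L^2 .
\end{equation}
The gradient of $f$ for the metric $\mathsf g_M+\varepsilon^2d\sigma^2$ is $\big(\varepsilon^2\nabla_p\Phi,\ P'(\sigma-h(p))\big)$. Moreover, $|\dot f|\le C\varepsilon L$. Therefore \eqref{warped} gives
\begin{equation}\label{odes}
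\ddot\sigma=f\,|\dot q|^2\,P'\big(\sigma-h(p)\big),\qquad|\nabla_s\dot p|+|\nabla_s\dot q|\le C\varepsilon L^2 .
\end{equation}

\medskip
\noindent\emph{Step 2: $p$ and $q$ are close to $e$.} Along a segment, $e$ is a geodesic of $M$. At an interior point, compare $p$ with its tangent geodesic, whose distance to $e$ is convex. This shows that the lower symmetric second derivative of $d_M(p,e)$ is at least $-|\nabla_s\dot p|$. By \eqref{theta} and \eqref{odes}, the function $d_M(p,e)+C\varepsilon\Theta$ is convex along segments for a suitable $C$. On $A$ we have $p=e$. Lemma \ref{lemmax} gives $d_M(p,e)\le C\varepsilon$ on $\T$. The same argument applies to $q$. Hence there is a constant $C_1$ such that
\begin{equation}\label{close}
|h(p)-g|+|h(q)-g|\le C_1\varepsilon\quad\text{on }\T .
\end{equation}

\medskip
\noindent\emph{Step 3: the lower bound.} Where $\check g-\sigma>C_1\varepsilon$, we have $\sigma<g-C_1\varepsilon\le h(p)$. There $\ddot\sigma=0$ by \eqref{odes}, so $\check g-\sigma$ is convex. This function vanishes on $A$. It has the continuity required in Lemma \ref{lemmax}, because $\check g$ is convex along segments. We obtain $\sigma\ge\check g-C_1\varepsilon$.

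\medskip
\noindent\emph{Step 4: the upper bound.} By \eqref{odes}, $(h\circ q)''\le C_0|\dot q|^2+C_2\varepsilon L^2$ for some $C_2$. Where $\sigma-h(p)>\delta$, we also have $\ddot\sigma\ge C_0|\dot q|^2$. By \eqref{theta}, the function
\[
\Psi:=\sigma-h(q)+C_2\varepsilon\Theta
\]
is convex wherever $\sigma-h(p)>\delta$. Set $c:=\delta+C_1\varepsilon+C_2\varepsilon\sup_\T\Theta$. By \eqref{close}, $\Psi>c$ implies $\sigma-h(p)>\delta$. On $A$ we have $\Psi\le c$. Lemma \ref{lemmax} gives $\Psi\le c$ on $\T$, and hence $\sigma\le g+\delta+C\varepsilon$. Finally, $\sigma$ is convex along segments by \eqref{odes}. Since $\check g$ is the largest minorant of $g$ with this property, we conclude that $\sigma\le\check g+\delta+C\varepsilon$.

Steps 3 and 4 prove \eqref{goal}, and with it Proposition \ref{propA}. \qed

\end{document}
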